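\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\sg}{\operatorname{sg}}

\title{Locating any number of vertices on Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, asymptotically for every $k\le n/2$, the minimum degree that allows any $k$ vertices of a graph of order $n$ to be put at any prescribed pairwise non-consecutive positions of a Hamiltonian cycle. It is $\min\{\frac n2+k,\frac{3n+k}4\}+o(n)$, and it is exactly $\lceil \frac n2\rceil+k-1$ for $k\le cn$, where $c>0$ is an absolute constant. For positions at distance at least four we obtain a smaller sharp bound for $k\le cn$. This bound is $\lceil \frac n2\rceil+\lfloor \frac k2\rfloor$ until $k$ is of order $\sqrt n$, and then acquires an extra term of order $k^2/n$. We also prove a sharp version for spanning subdivisions of arbitrary multigraphs of linear size. Enomoto's conjecture concerns the case $k=2$. The proofs do not use the Regularity Lemma.
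\end{abstract}

\section{Introduction}

Graphs are finite and simple. Multigraphs may have parallel edges and loops, and a loop adds two to the degree. The {\em length} of a path is its number of edges. When we count non-neighbors, a vertex counts as a non-neighbor of itself. We write $a^+=\max\{a,0\}$.

By Dirac's theorem, a graph $G$ of order $n\ge3$ with $\delta(G)\ge n/2$ is Hamiltonian. Much work has gone into controlling where given vertices lie on the cycle (see the survey \cite{survey}). Kierstead, S\'ark\"ozy and Selkow found the degree needed to prescribe their order.

\begin{theorem}[\cite{kss}]\label{kss}
If $k\ge2$, $n\ge 11k-3$ and $\delta(G)\ge\lceil \frac n2\rceil+\lfloor \frac k2\rfloor-1$, then any $k$ vertices of $G$ lie on a Hamiltonian cycle in any given order.
\end{theorem}

Approximate control of the distances was obtained in \cite{ky,ss,fgjm}. We study exact control. Let $f_g(n,k)$ be the least integer $d$ with the following property. For every graph $G$ of order $n$ with $\delta(G)\ge d$, all distinct vertices $x_1,\dots,x_k$, and all integers $\ell_1,\dots,\ell_k\ge g$ with sum $n$, some Hamiltonian cycle meets $x_1,\dots,x_k$ in this order and has exactly $\ell_i$ edges from $x_i$ to $x_{i+1}$, where $x_{k+1}=x_1$. Only complete graphs allow $g=1$, so $f_2$ is the threshold for the unrestricted problem.

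Enomoto conjectured the answer for two antipodal vertices, and He, Li and Sun confirmed it for large graphs.

\begin{theorem}[\cite{hls}]
If $n$ is large and $\delta(G)\ge \frac n2+1$, then any two vertices of $G$ are at distance $\lfloor \frac n2\rfloor$ on some Hamiltonian cycle.
\end{theorem}

The other distances between two vertices, the subject of a conjecture of Faudree and Li, are treated in \cite{hls2}. For more vertices, Faudree and Gould settled the case of bounded distances.

\begin{theorem}[\cite{fg}]\label{fg}
Fix $k\ge2$ and $\ell_1,\dots,\ell_{k-1}\ge2$. If $n$ is large and $\delta(G)\ge \frac n2+k-1$, then the required cycle exists for any $x_1,\dots,x_k$.
\end{theorem}

Gould, Magnant and Salehi Nowbandegani \cite{gms} gave sharp conditions for fixed $k$ and large distances, and Coll, Magnant and Salehi Nowbandegani \cite{cms} treated subdivisions of a fixed graph. Cheng, Wang and Yan \cite{cwy} proved, even for digraphs, that degree $\frac n2+h$ suffices for a spanning subdivision with prescribed branch vertices and $h$ paths of prescribed lengths at least four. They allow $h$ to grow if a bounded number of the paths cover almost all vertices. For robust expanders, Wang, Wei and Yan \cite{wwy} need only that the paths of length $O(\log n)$ cover few vertices. None of these results applies to linearly many evenly spaced vertices.

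Our first result places no restriction on $k$ or on the distances.

\begin{theorem}\label{A}
{\rm(a)} Uniformly for $2\le k\le n/2$,
\[f_2(n,k)=\min\Big\{\frac n2+k,\ \frac{3n+k}4\Big\}+o(n).\]
{\rm(b)} There is $c>0$ such that $f_2(n,k)=f_3(n,k)=\lceil \frac n2\rceil+k-1$ whenever $2\le k\le cn$.
\end{theorem}

The threshold drops when the distances are at least four.

\begin{theorem}\label{B}
There is $c>0$ such that, for $2\le k\le cn$,
\[f_4(n,k)\le\Big\lceil \frac n2\Big\rceil+j-1,\qquad\text{where }j=\Big\lceil\frac{k\lfloor n/2\rfloor}{n-2k}\Big\rceil .\]
Equality holds if $k$ divides $n$. It also holds if $n\ge2k^2+2k$, and then $f_4(n,k)=\lceil \frac n2\rceil+\lfloor \frac k2\rfloor$.
\end{theorem}

Thus, for $k$ small compared with $\sqrt n$, prescribing the distances costs exactly one more than prescribing the order in Theorem~\ref{kss}. For larger $k$ dividing $n$, the threshold is $\frac{n+k}2+\frac{k^2}{n-2k}+O(1)$. In particular the value $\frac{n+k}2+O(1)$ suggested by the case of fixed $k$ is wrong.

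The proof applies to every multigraph $H$. Put $\rho(H)=\sum_{x\in V(H)}\max\{1,\deg x-1\}$.

\begin{theorem}\label{C}
There is $c>0$ such that the following holds. Let $H$ be a multigraph with $h\ge1$ edges and $v$ vertices, $v_2$ of which have degree two. Let $G$ be a graph of order $n$ with $v+h\le cn$ and
\[2\delta(G)\ge n+\rho(H)+\lfloor 7v_2(v+h)/n\rfloor .\]
Let $\ell_e\ge4$ $(e\in E(H))$ be integers with $v+\sum_e(\ell_e-1)=n$. Then every injection $V(H)\to V(G)$ extends to a spanning subdivision of $H$ in which each edge $e$ becomes a path of length $\ell_e$.
\end{theorem}

If $H$ has no isolated vertices, then $\rho(H)\le2h$, with equality only for matchings. For a matching we obtain Wang's conjecture \cite{wang} on disjoint cycles of prescribed lengths through $k$ prescribed edges, in the form with lengths at least five, whenever $3k\le cn$. It was proved for fixed $k$ and large $n$ in \cite{cwy}. We do not determine $f_2$ exactly for $k>cn$, nor $f_4$ in that range.

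The following examples give all the lower bounds.

For Theorem~\ref{A}(a), let $a\ge1$ and $t=\min\{k-1,2a-1\}$. In $K_n$ take disjoint sets $X_0,X_1$ of unprescribed vertices, each of size at most $a$, with $\min\{2a,n-k\}$ vertices in total. For $i\le t+1$ delete the edges between $x_i$ and $X_{i\bmod 2}$. The minimum degree is at least $n-1-a$. If $n-k-2a<t$, there are too few common neighbors for $\ell_1=\dots=\ell_t=2$. This holds for some $a=\max\{\frac n2-k,\frac{n-k}4\}+O(1)$.

For Theorem~\ref{A}(b), join a balanced complete bipartite graph to a clique $U$ of order $2k-4$ or $2k-3$. Put all $x_i$ in one class and make them pairwise adjacent. Delete their edges to $U$, except those to a fixed set of $(|U|-k+1)^+\le k-2$ vertices. The minimum degree is $\lceil \frac n2\rceil+k-2$. A segment of length three needs a vertex of the fixed set, so $\ell_1=\dots=\ell_{k-1}=3$ is impossible. A related example appears in \cite{cwy}.

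For Theorem~\ref{B}, we extend an example from \cite{hls}. Join two disjoint cliques of order $\lfloor \frac n2\rfloor-j+1$ to a clique of order $2j-2$ or $2j-1$, and put all $x_i$ in the first clique. The minimum degree is $\lceil \frac n2\rceil+j-2$. At most $j-1$ segments enter the second clique, and a segment of length $\ell$ has at most $\ell-3$ vertices there. So some $j-1$ of the numbers $\ell_i-2$ must have sum at least $\lfloor \frac n2\rfloor$. This fails if all $\ell_i=n/k$. If $n\ge2k^2+2k$, then $j-1=\lfloor \frac k2\rfloor$, and it fails when all $\ell_i\le \frac nk+1$.

Finally, the term $\rho=\rho(H)$ in Theorem~\ref{C} is best possible for every $H$. Let $n\equiv\rho\pmod 2$, and join an independent set $I$ of size $\frac{n-\rho}2+1$ to a clique, so that $2\delta=n+\rho-2$. Put into $I$ exactly those branch vertices that have degree at least two. If $e$ has $c_e$ ends in $I$, take $\ell_e\equiv c_e+1\pmod2$, which is compatible with the parity of $n$. The path for $e$ has at most $(\ell_e-1-c_e)/2$ inner vertices in $I$. Summing, the subdivision has at most $(n-\rho)/2$ vertices in $I$. Theorem~\ref{B} shows that the last term in Theorem~\ref{C} has the right order for cycles.

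\section{The main tools}

We use two known results. The first is due to Nash-Williams.

\begin{lemma}[\cite{nw}]\label{nw}
A $2$-connected graph of order $m$ is Hamiltonian if its minimum degree is at least $(m+2)/3$ and at least its independence number.
\end{lemma}

The second is Kahn's form of the Frankl--R\"odl--Pippenger theorem. A {\em fractional matching} gives non-negative weights to the edges of a hypergraph, with total at most one at each vertex. Its {\em size} is the sum of all weights.

\begin{lemma}[\cite{kahn}]\label{kahn}
For all $K$ and $\eta>0$ there is $\lambda>0$ with the following property. Suppose that a hypergraph with edges of size at most $K$ has a fractional matching of size $\nu$ in which the edges through any two vertices have total weight at most $\lambda$. Then it has a matching of size at least $(1-\eta)\nu$.
\end{lemma}

Let $e(S,T)$ be the number of adjacent pairs in $S\times T$. A set $V$ of $m$ vertices is {\em $\gamma$-robust} if $e(S,T)\ge\gamma m^2$ for all $S,T\subseteq V$, not necessarily disjoint, of size at least $(\frac12-\gamma)m$. For example, a set inducing minimum degree at least $0.99m$ is $\frac1{10}$-robust. The next lemma takes the place of the Blow-up Lemma. Its proof uses repeated random halving, in the spirit of Alon \cite{alon}.

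\begin{lemma}\label{part}
For every $\gamma\in(0,\frac1{10}]$ there is $\eta>0$ such that the following holds. Let $V$ be a $\gamma$-robust set of size $m$. Let $x_i,y_i$ $(1\le i\le s)$ be vertices outside $V$, not necessarily distinct, where $s\le\eta m$. Suppose that these vertices and the vertices of $V$ all have at least $(\frac12-\eta)m$ neighbors in $V$. If $m_i\ge2$ and $\sum m_i=m$, then $V$ can be partitioned into paths of orders $m_i$, the $i$th running from a neighbor of $x_i$ to a neighbor of $y_i$.
\end{lemma}

\begin{proof}
Let $\xi=\gamma/100$ and $\eta\ll1/L\ll\xi$. Construct the paths with $m_i<L$ greedily: walk $m_i-2$ steps from $x_i$, and then take an edge between the unused neighbors of the current vertex and those of $y_i$. The remaining set $V_0$ has size at least $(1-L\eta)m$. For each $z$ in $V_0$ or among the $x_i,y_i$, fix a set $M(z)\subseteq V_0$ of size $\lfloor(\frac12+\xi)|V_0|\rfloor$ containing all non-neighbors of $z$ in $V_0$.

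Let $W\subseteq V_0$, and let $I$ be a set of remaining indices with $\sum_{i\in I}m_i=|W|$. Call $(W,I)$ {\em $\beta$-good} if
\[|M(z)\cap W|\le(\tfrac12+\xi+\beta)|W|,\qquad e(M(z)\cap W,M(z')\cap W)\ge(\gamma-\beta)|W|^2\]
for all $z,z'\in W\cup\{x_i,y_i:i\in I\}$. The set $V_0$ with all remaining indices is $0$-good.

Suppose that $(W,I)$ is $\beta$-good and $|I|\ge2$. Split $I$ into a singleton and at most two further groups, each with $\sum m_i\le|W|/2$. Split $W$ uniformly at random into parts of the corresponding sizes. View a part of size $w\ge L$ as a random sequence. There are at most $4w^2$ ways to specify $z,z'$, each as a position in the sequence or as one of the $x_i,y_i$ of its group. Condition on the vertices in those positions. Changing another entry changes the two left-hand sides by at most $1$ and $2w$. By Azuma's inequality, the part fails to be $(\beta+w^{-1/3})$-good with probability at most $w^2\exp(-\Omega(w^{1/3}))<\frac13$. So some splitting works for all its parts.

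Repeat until every group is a singleton. Along each branch the sizes at least halve, except at the last step. The total error is therefore at most $6L^{-1/3}\le\xi$.

Consider a final pair $(W,\{i\})$ with $|W|=w$. All its vertices, and $x_i,y_i$, have at least $(\frac12-2\xi)w$ neighbors in $W$. Any $S,T\subseteq W$ of size at least $(\frac12-3\xi)w$ satisfy $e(S,T)>0$. Indeed, otherwise $T\subseteq M(z)$ and $S\subseteq M(z')$ for $z\in S$ and $z'\in T$, and then $e(M(z)\cap W,M(z')\cap W)\le10\xi w^2$. Hence Lemma~\ref{nw} applies and gives a Hamiltonian cycle on $W$. Orient it. Applying the same property to the successors of the neighbors of $x_i$ and of $y_i$, we find a neighbor $a$ of $x_i$ and a neighbor $b$ of $y_i$ whose successors are adjacent. This gives a Hamiltonian path on $W$ from $a$ to $b$.
\end{proof}

\section{Overview of the proof}

It remains to prove the upper bounds. For Theorem~\ref{A}(a) we solve a fractional version of the problem by duality, round the solution, and absorb the uncovered vertices. This is done in Sections 4.2--4.4.

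The three exact bounds are proved together. We identify $V(H)$ with its image $R\subseteq V(G)$, whose elements are {\em roots}. A {\em solution} is a family of paths $P_e$ of lengths $\ell_e$ forming the required subdivision. Let $d$ be the least minimum degree allowed by the theorem in question, and let $u=2d-n$. There are three settings.
\begin{itemize}
\item[(I)] $H$ is a cycle of length $k$, all $\ell_e\ge2$, and $u\ge2k-2$.
\item[(II)] $H$ is a cycle of length $k$, all $\ell_e\ge4$, and $u\in\{2j-2,2j-1\}$. Here $k/2<j\le k$, so $u\ge k-1$.
\item[(III)] $H$ is arbitrary, all $\ell_e\ge4$, and $u\ge\rho+\lfloor7v_2(v+h)/n\rfloor$.
\end{itemize}
In (I) and (II) we have $v=h=k$. Choose constants
\[0<c\ll\gamma\ll\alpha\ll\epsilon\ll1 .\]
Then $n$ is large and $0<u=O(cn)$. Edges with $\ell_e\le3$ are {\em short}, and the others are {\em long}. There is always a long edge. As in \cite{hls}, we separate two extremal cases. A partition is {\em balanced} if its two classes differ in size by at most one.

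\medskip
{\bf Extremal Case 1}: Some balanced partition of $V(G)$ has at most $\alpha n^2$ non-adjacent pairs between its classes.

{\bf Extremal Case 2}: Some balanced partition of $V(G)$ has at most $\alpha n^2$ edges between its classes.
\medskip

In the first case the obstacle is parity, which accounts for $\rho(H)$. In the second, few paths can pass between the classes, which accounts for $j$.

\section{Non-extremal case}

\subsection{The exact bounds}

\begin{claim}
If neither extremal case holds, then $V(G)$ is $\gamma$-robust.
\end{claim}

\begin{proof}
Suppose that $|S|,|T|\ge(\frac12-\gamma)n$ and $e(S,T)<\gamma n^2$. If $|S\cap T|<\sqrt\gamma\, n$, then $S\setminus T$ and $T\setminus S$ give Extremal Case 2. Otherwise some vertex of $S\cap T$ has at most $2\sqrt\gamma\, n$ neighbors in $S\cup T$. Then $|S\cup T|\le(\frac12+2\sqrt\gamma)n$, and so $|S\cap T|\ge(\frac12-3\sqrt\gamma)n$. As $S\cap T$ spans at most $\gamma n^2$ edges, it sends at least $(\frac14-O(\sqrt\gamma))n^2$ edges to its complement. This gives Extremal Case 1.
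\end{proof}

In setting (I), any two roots have at least $u-(k-2)\ge k$ common neighbors outside $R$. So the paths of length two can be chosen greedily. In every setting the vertices that remain outside $R$ form a $\frac\gamma2$-robust set, and Lemma~\ref{part} completes a solution.

\subsection{A fractional solution for many vertices}

We turn to Theorem~\ref{A}(a). The constants in the rest of this section are independent of those above.

Fix $\zeta>0$ and $K\ge4$. A {\em $(\zeta,K)$-system} in a graph consists of a set $V$ of $m$ vertices and a set $I$ of $s$ indices. Each $i\in I$ has two terminals $x_i,y_i\notin V$ and an integer $2\le m_i\le K$. We require that the $x_i$ are distinct, that $\sum m_i=m$, and that every terminal and every vertex of $V$ has at most
\[\Delta=\tfrac12(m-s)-\zeta m\]
non-neighbors in $V\cup\{x_i:i\in I\}$. Let $\mathcal H$ be the hypergraph on $V\cup I$ whose edges are the sets $\{i\}\cup S$, where $S\subseteq V$ has size $m_i$ and is the set of inner vertices of a path from $x_i$ to $y_i$. We will show that $\mathcal H$ has a perfect matching when $m$ is large.

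\begin{claim}\label{frac}
For every $\eta>0$ and large $m$, $\mathcal H$ has a fractional matching of size at least $s-\eta m$.
\end{claim}

\begin{proof}
Assume $\eta<\zeta/10$. By duality, we must show that a weighting $w:V\cup I\to[0,1]$ that gives every edge weight at least one has total at least $s-\eta m$. It suffices to find edges $\{i\}\cup S_i$ $(i\in I)$, which may overlap, with
\begin{equation}\label{cheap}
\sum_{i\in I}w(S_i)\le w(V)+\eta m .
\end{equation}
Rank $V$ from $1$ to $m$ by non-decreasing weight. Let $r(z)$ be the number of $x_i$ not adjacent to $z$. By pigeonhole there are a set $P$ of $\Omega(m)$ vertices of rank at most $j_0=\eta m$ and a number $0\le r\le\Delta$ such that $r\le r(z)\le r+\zeta m/10$ on $P$. Put
\[j_1=\Delta-r+\tfrac12\zeta m,\qquad j_2=2\Delta-r+\tfrac12\zeta m,\qquad j_3=2\Delta+\tfrac12\zeta m.\]
A vertex of $P$ has at most $\Delta-r$ non-neighbors in $V$. So it has at least $\zeta m/3$ neighbors outside $P$ of rank at most $j_1$. These $\Omega(m^2)$ edges contain a path $Q$ of order $K$ that starts at some $z_0\in P$ and has every second vertex in $P$.

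If $x_i$ is adjacent to $z_0$, begin $S_i$ with the first $m_i-1$ vertices of $Q$. Otherwise begin with a common neighbor of $x_i$ and $z_0$ outside $Q$ of rank at most $j_2$, followed by the first $m_i-2$ vertices of $Q$. In both cases finish with a new common neighbor of the last vertex and $y_i$ of rank at most $j_3$.

Let $n(j)$ count, with multiplicity, the chosen vertices of rank greater than $j$. Then $n(j_3)=0$ and
\[n(j_2)\le s\le m-j_3,\quad n(j_1)\le s+r(z_0)\le m-j_2,\quad n(j_0)\le\tfrac12(m+s+r(z_0))\le m-j_1.\]
Hence $n(j)\le m-j+\eta m$ for all $0\le j\le m$. Summation by parts gives (\ref{cheap}).
\end{proof}

\begin{claim}\label{almost}
$\mathcal H$ has a matching that misses only $o(m)$ indices.
\end{claim}

\begin{proof}
We average over random subsystems, much as in \cite{afhrrs}. Fix $\eta>0$ and a large constant $M$. Split $I$ at random into $M$ classes $I_a$ of nearly equal size. Then split $V$ at random into classes $V_a$ of size $\sum_{i\in I_a}m_i$. With probability $1-o(1)$, each $V_a$ has size $m/M+o(m)$, and every terminal and every vertex of $V$ has at most $\Delta/M+o(m)$ non-neighbors in $V_a\cup\{x_i:i\in I_a\}$. Then each $(V_a,I_a)$ is a $(\zeta/2,K)$-system. By Claim~\ref{frac} there is a fractional matching of size at least $s-\eta m$ with every edge inside one subsystem. In the average of these fractional matchings, the weight through any two elements is at most $2/M$. Apply Lemma~\ref{kahn}.
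\end{proof}

\subsection{Absorbing the remaining vertices}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs}, in the form given by Lo and Markstr\"om \cite{lm}. A subset of $V\cup I$ is {\em matchable} if it is a disjoint union of edges of $\mathcal H$. A {\em switch} for $z,z'\in V$ is a set $S$ avoiding both such that $S\cup\{z\}$ and $S\cup\{z'\}$ are matchable. Implicit constants depend only on $\zeta$ and $K$.

\begin{claim}
There is $b\le2K+1$ such that any two vertices $z,z'\in V$ have $\Omega(m^b)$ switches of size $b$.
\end{claim}

\begin{proof}
Any two terminals or vertices of $V$ have at least $2\zeta m$ common neighbors in $V$. In each construction below, every element has $\Omega(m)$ choices.

Suppose that at least $\zeta m/K$ indices have $m_i\ge4$. Take two indices $i,i'$ with the most frequent such value. Choose in turn
\begin{gather*}
p\in N(z)\cap N(y_i),\quad p'\in N(z')\cap N(y_{i'}),\quad w\in N(p)\cap N(p'),\\
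q\in N(z)\cap N(w),\quad q'\in N(z')\cap N(w).
\end{gather*}
Extend greedily to paths $x_i\dots qzpy_i$ and $x_{i'}\dots q'z'p'y_{i'}$ of the right lengths. Since $w$ can replace either $z$ or $z'$, we obtain a switch.

Otherwise $m\le3s+\zeta m$, so $3\Delta\le m-2\zeta m$, and any three terminals or vertices of $V$ have at least $2\zeta m$ common neighbors in $V$. If at least $\zeta m/K$ indices have $m_i=3$, use a path $x_iqzpy_i$ with $p,q$ also adjacent to $z'$. If not, then $m\le2s+\zeta m$, so $2\Delta\le s-\zeta m$. At least $\zeta m/2$ indices then have $m_i=2$ and $x_i$ adjacent to both $z$ and $z'$. Use a path $x_izpy_i$ with $p$ also adjacent to $z'$.
\end{proof}

\begin{claim}\label{perfect}
For large $m$, $\mathcal H$ has a perfect matching.
\end{claim}

\begin{proof}
Let $T=\{i,z_1,\dots,z_{m_i}\}$ with $i\in I$ and $z_a\in V$. Choose an edge $\{i,z_1',\dots,z'_{m_i}\}$ with new vertices $z_a'$, in $\Omega(m^{m_i})$ ways. Choose disjoint switches $S_a$ for $z_a,z_a'$ avoiding all these elements. For $A=\bigcup_a(S_a\cup\{z_a'\})$, both $A$ and $A\cup T$ are matchable. Call $A$ an {\em absorber} for $T$. Thus $T$ has $\Omega(m^p)$ absorbers of size $p=m_i(b+1)$.

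Let $\beta>0$ be small. For each possible $p$, select each $p$-subset of $V\cup I$ independently with probability $\beta m^{1-p}$. By the inequalities of Chernoff and Markov, with positive probability $O(\beta m)$ sets are selected, $O(\beta^2m)$ pairs of them intersect, and every $T$ has $\Omega(\beta m)$ selected absorbers. Discard the sets that meet another selected set or are not matchable. Every $T$ still has at least $\beta^2m$ absorbers.

Deleting the remaining sets leaves a $(\zeta/2,K)$-system, to which we apply Claim~\ref{almost}. Its uncovered elements split into $o(m)$ sets of the form $T$. Assign distinct absorbers to them.
\end{proof}

\subsection{Constructing the desired Hamiltonian cycle}

Suppose that $\delta(G)\ge \frac n2+k+2\zeta n$ and that $n$ is large. Let $L\ge\max\{2,1/\zeta\}$ be a fixed integer. Cut each segment longer than $2L$ into segments of lengths between $L$ and $2L$ by prescribing at most $\zeta n$ further vertices arbitrarily. For the new $k$ we have $\delta(G)\ge \frac n2+k+\zeta n$. Choose the segments of length two greedily. The $m$ remaining vertices and $s$ remaining segments satisfy $m-s=n-2k\ge2\zeta n$, and they form a $(\zeta,2L)$-system. Claim~\ref{perfect} gives the cycle.

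Now suppose that $\delta=\delta(G)>\frac{3n+k}4$. We use the exchange argument of Sauer and Spencer \cite{sauer}. Take a cyclic ordering of $V(G)$ with the $x_i$ in their positions and with the fewest non-adjacent consecutive pairs. Such a pair would contain an unprescribed vertex $z$. Since $4(n-\delta)<n-k$, there is an unprescribed $z'$ such that $z'$ is adjacent to both vertices next to $z$, and $z$ is adjacent to both vertices next to $z'$. Exchanging $z$ and $z'$ improves the ordering, a contradiction. This proves Theorem~\ref{A}(a).

\section{Extremal cases}

We return to the settings and constants of Section 3.

\subsection{Preparing the partition}

In Extremal Case 1 the two classes are {\em partners} of each other, and we put $q=n-d$. In Extremal Case 2 each class is its own partner, and we put $q=n-d-1$. We modify the classes to obtain two {\em sides}, with the same partner relation. An edge with both ends in the sides is {\em exceptional} if the sides of its ends are not partners. Put $\epsilon_z=\epsilon^2$ for $z\in R$, and $\epsilon_z=\epsilon$ otherwise.

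\begin{lemma}\label{sides}
There are a partition of $V(G)$ into sides $V_1,V_2$ and a set $U$, and a set of {\em typical} vertices in $(V_1\cup V_2)\setminus R$, such that:

{\rm(a)} each side has $\frac n2\pm\epsilon^3n$ vertices, and all but $\epsilon^3n$ vertices of $G$ are typical;

{\rm(b)} a vertex $z$ in a side has at most $2\epsilon_zn$ non-neighbors in the partner side, and at most $\epsilon^3n$ if it is typical;

{\rm(c)} a vertex $z\in U$ has at least $\epsilon_zn/2$ typical neighbors in each side;

{\rm(d)} if $|V_i|>q$, or in Extremal Case 2, each vertex of $V_i$ is on at most $2\epsilon n$ exceptional edges.
\end{lemma}

\begin{proof}
Call a non-root typical if it has at most $\epsilon^4n$ non-neighbors in the partner class and, in Extremal Case 2, at most $\epsilon^4n$ neighbors in the other class. As $\delta(G)\ge n/2$ and $\alpha\ll\epsilon$, all but $\epsilon^4n$ vertices are typical. They stay in their classes. Put any other vertex $z$ in $U$ if it has at least $\epsilon_zn$ typical neighbors in each class. Otherwise $z$ misses at most $(\epsilon_z+2\epsilon^4)n$ vertices of one class, and we put it in the partner of that class.

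In Extremal Case 1, while $|V_i|>q$ and some vertex of $V_i$ has more than $2\epsilon n$ neighbors in $V_i$, move this vertex to $U$ and cease to call it typical. There are $O(\epsilon^4n)$ moves. All the assertions follow.
\end{proof}

A side larger than $q$ forces exceptional edges, which we now collect. In Extremal Case 1, call each side with $|V_i|>q$ {\em active}, with parameter $t=|V_i|-q$. In Extremal Case 2 at most one side is active:
\begin{itemize}
\item If some side is larger than $q$, a largest side $V_i$ is active, with $t=|V_i|-q$.
\item If $|V_1|=|V_2|=q$ and some side has fewer than $n/10$ vertices adjacent to all of $U$, the other side is active, with $t=1$.
\item Otherwise no side is active, and $t=0$.
\end{itemize}
Let $V_i$ be active. By the degree condition, at least $n/3$ typical vertices have at least $t$ exceptional edges to $V_i$. Call them {\em senders}, and let each {\em select} $t$ such neighbors. A typical vertex is {\em ordinary} unless it lies in an active side and is selected more than $\epsilon^{-3}t$ times. All but $3\epsilon^3n$ vertices are ordinary.

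\begin{claim}\label{short}
In setting {\rm(I)}, the paths for the short edges can be chosen so that each has at most one inner vertex that is not ordinary. In Extremal Case 1 we can also ensure that each path of length three has an ordinary inner vertex in each side, or has both ends in one side and an ordinary inner vertex in the other.
\end{claim}

\begin{proof}
Call a short edge $xy$ {\em hard} if it has length two, or if $x,y$ lie in sides that are not partners. By Lemma~\ref{sides}, the other short edges can be given ordinary inner vertices in partner sides, greedily, at the very end.

List the hard edges as $e_1,\dots,e_r$, where $r\le k-1$. At step $i$ we choose at most one vertex $z_i$. Let $e_i=xy$ and $s=r-i+1$. If $e_i$ has length two, let $z_i$ be a new common neighbor of $x,y$ outside $R$. Otherwise let $S=N(x)\setminus R$, and let $T$ be the set of ordinary neighbors of $y$ in its partner side. Delete the earlier $z_a$ from both sets. Then $|T|\ge n/3$, and every vertex of $T$ has at least $u-(k-1)-(i-1)\ge s$ neighbors in $S$. If some vertex of $S$ has at least $2s$ neighbors in $T$, let it be $z_i$. If not, keep $s$ edges from each vertex of $T$ to $S$. Each vertex is on fewer than $3s$ of them, so at least $|T|/6>2k$ are pairwise disjoint. In this case postpone $e_i$.

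Now go through the steps in reverse, completing each unfinished $xz_i$ to a path $xz_iw_iy$ with $w_i\in T$. There are $2s$ candidates, and the edges after $e_i$ use at most $2(s-1)$ of them. Finally treat the postponed edges greedily.
\end{proof}

Delete the short edges from $H$, and add the inner vertices of their paths as isolated roots. Call the result $H'$, with vertex set $R'$ and $h'$ edges. In settings (II) and (III), $H'=H$. From now on $\deg$ refers to $H'$.

Let $V_i$ be active with parameter $t$. A root $x\in R'\cap V_i$ is {\em heavy} if more than $\epsilon^{-3}t\max\{1,\deg x\}$ senders outside $R'$ select it. Ordinary vertices are not heavy. There are two possibilities.

\medskip
{\em At least $30t$ roots are heavy.} Move $t$ of them to $U$ in Extremal Case 1, and $10t$ of them in Extremal Case 2. In setting (I), choose them pairwise non-adjacent in the cycle $H$. Every sender makes $t$ selections. So by Hall's theorem each moved root $x$ can be given $\deg x$ private senders outside $R'$ adjacent to it. Call these its {\em ports}. A path can leave $x$ into one side through a port, and into the other through any of at least $n/3$ typical neighbors.

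\medskip
{\em Fewer than $30t$ roots are heavy.} A {\em bridge} is an edge outside $R'$ from a sender, its {\em tail}, to a vertex selected by it, its {\em head}. Suppose that fewer than $10t$ bridges have been chosen. By Lemma~\ref{sides}(d), senders outside $R'$ make at most
\[50t\cdot2\epsilon n+\epsilon^{-3}t(|R'|+2h)\le101\epsilon tn\]
selections in $R'$ or in these bridges. So all but $O(\epsilon n)$ senders are tails of a further disjoint bridge. Hence we can choose $10t$ disjoint bridges one after another, and each tail can be made adjacent to a given vertex of its partner side.

\medskip
We keep the names $V_1,V_2,U$ after these moves. By Claim~\ref{short}, each short path has at most one inner vertex in $U$. In Extremal Case 1, each path of length three still meets both sides. Below, ports and bridges are reserved before other vertices are chosen. The greedy steps use only $O(\epsilon^3n)$ vertices, so Lemma~\ref{sides} always leaves unused choices.

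\subsection{Extremal case 1}

Call the sides $A,B$. Put $t_A=(|A|-q)^+$ and $t_B=(|B|-q)^+$. A side for which this number is positive has bridges. Let
\[\tau=|U\setminus R'|+t_A+t_B,\qquad D=(|A|-t_A)-(|B|-t_B).\]
Since $n-2q=u$, we have
\begin{equation}\label{tau}
\tau+|R'\cap U|\ge u+|D| .
\end{equation}
A long edge with no end in $U$ is {\em frustrated} if its length has the wrong parity for a path alternating between $A$ and $B$. Let $\varphi$ be the number of frustrated edges.

\begin{claim}\label{parity}
We have $\varphi\le\tau$. Moreover, if $\sigma=1$ on one side and $\sigma=-1$ on all other vertices, then
\begin{equation}\label{sigma}
h'+\sum_{x\in R'}\sigma(x)\big(\tfrac12\deg x-1\big)\le u+1 .
\end{equation}
\end{claim}

\begin{proof}
By (\ref{tau}), the first assertion holds if $\varphi=0$ or $\varphi+|R'\cap U|\le u$. In setting (III), $\varphi+|R\cap U|\le\sum_x\max\{1,\frac12\deg x\}\le\rho\le u$. Let $H$ be a cycle. If $0<\varphi<k$, then $\varphi+|R\cap U|\le k-1$. This suffices in (II), and in (I) the short paths add at most $k-1$. If $\varphi=k$, then $R'\cap U=\emptyset$ and $k\equiv n\equiv u\pmod 2$, so $u\ge k$.

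In (II) and (III), the left side of (\ref{sigma}) is at most $h+\sum_x|\frac12\deg x-1|=\rho\le u+1$. In (I) it equals $h'-\frac12\sum(\sigma(z)+\sigma(z'))$, where the sum is over the edges $zz'$ of the short paths. Each short path contributes at most two, because $\sigma$ is not constant on those of length three. As $h'\ge1$, the total is at most $2k-1$.
\end{proof}

We first decide which inner positions of the long paths will lie in $A$, $B$ and $U$. Let $\sg$ be $1,-1,0$ on these three sets. Give an edge $zz'$ the weight $\frac12(\sg z+\sg z')$, and put $\beta=\sum_{x\in R'}\sg(x)(\frac12\deg x-1)$. Suppose that exactly $|U\setminus R'|$ positions are labelled $U$. Then the total weight has the parity of $|A|-|B|+\beta$. It equals this number exactly when the numbers of positions labelled $A$ and $B$ are correct.

The paths will alternate between $A$ and $B$, except at ends in $U$ and at $\tau$ {\em connectors}. Each connector is placed on one path and takes a value $1$, $0$ or $-1$.
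\begin{itemize}
\item Each vertex of $U\setminus R'$ is a connector. For the three values it has, respectively, two, one or none of its path-neighbors in $A$, and the others in $B$.
\item There are $t_A$ connectors that consist of two, one or no bridges in $A$, respectively.
\item There are $t_B$ connectors that consist of no, one or two bridges in $B$, respectively.
\end{itemize}
Only the value $0$ changes the parity of a path. The weight of a connector exceeds its value by $0$, $1$ or $-1$, according to its kind. So we need the values of the connectors and the weights of the edges at $R'\cap U$ to have sum $\Sigma=D+\beta$.

Give each frustrated edge a connector of value $0$. The other $\tau-\varphi$ connectors take values $\pm1$ freely. There are $O(\epsilon^3n)$ of them, so they can be put on paths with $\ell_e>100$, at most $\ell_e/25$ on each. A path with one end in $U$ has weight $\frac12$ or $-\frac12$ at that end, as parity dictates. A path with both ends in $U$ has total weight $0$ at its ends if $\ell_e$ is odd, and a free choice of $\pm1$ if $\ell_e$ is even.

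The possible values of $\Sigma$ form a progression with difference two, and they have the parity of $D+\beta$. By (\ref{tau}), and by (\ref{sigma}) with $\sigma=1$ on $A$, the largest is at least
\[\tau+\sum_{x\in R'\cap U}\tfrac12\deg x-h'\ \ge\ u+D-h'+\sum_{x\in R'\cap U}\big(\tfrac12\deg x-1\big)\ \ge\ D+\beta-1 .\]
By symmetry the smallest is at most $D+\beta+1$. Hence we can achieve $\Sigma=D+\beta$.

We now choose the vertices. Leave each end in $U$ through a port or a typical neighbor in the required side. Let $xy$ be frustrated. If its connector is $z\in U$, begin its path with $xwzw'$, where $w,w'$ are typical and $w'$ is adjacent to $y$ if $\ell_e=4$. This is possible because $z$ has $\epsilon n/2$ typical neighbors in each side, while $x$ and $y$ miss at most $2\epsilon^2n$ vertices of their partner sides. Suppose instead that the connector is a bridge, say in $A$. If an end lies in $B$, begin from that end with a tail adjacent to it. Otherwise $\ell_e\ge5$, and we reach the bridge from $x$ in two steps. In all cases an unfinished path still needs at least two edges.

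Any two vertices in the sides are joined by alternating paths of every length from $2$ to $100$ of the right parity. Use these to finish the paths with $\ell_e\le100$, and to attach the remaining connectors, with at most ten edges for each. After at most one more step, each unfinished path has a gap from $A$ to $B$ with an even number, at least four, of inner positions. Since $\Sigma=D+\beta$, the unused parts of $A$ and $B$ have the same size $m\ge n/3$.

By Hall's theorem these parts have a perfect matching $a_1b_1,\dots,a_mb_m$, with $a_i\in A$. Form a graph on $\{1,\dots,m\}$ by joining $i,i'$ when $a_ib_{i'}$ and $a_{i'}b_i$ are both edges. Join an end of a gap in $A$ to $i$ when it is adjacent to $b_i$, and an end in $B$ to $i$ when it is adjacent to $a_i$. All degrees into $\{1,\dots,m\}$ are at least $0.99m$. Apply Lemma~\ref{part} and replace each $i$ by $b_ia_i$. This completes a solution.

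\subsection{Extremal case 2}

Call the sides $X,Y$, and put $X'=X\setminus R'$, $Y'=Y\setminus R'$ and $\tau=|U\setminus R'|$. Let $\mu=10t$ if there is an active side with bridges, and $\mu=0$ otherwise. Bridges and ports do not both occur. We classify the long edges by their ends as $XX$, $XY$, $XU$ and so on, and count them by $h_{XX}$, $h_{XY}$, $h_{XU}$ and so on. Put
\[M=\tau+\mu-h_{XY},\qquad M_0=u+2-|R'\cap U|-h_{XY},\qquad \Gamma=\sum_{\deg x\ge3}\deg x .\]
Since $n-2q=u+2$ and the original sides have size at most $q+t$, we have $M\ge M_0+8t$. Call the partition {\em tight} if $t=0$ and $|X|=|Y|=q$. Then each side has at least $n/10$ vertices adjacent to all of $U$. If the partition is not tight, then $M\ge M_0+1$.

A {\em plan} marks at most two inner positions of each long path as {\em crossings}. They divide the other inner positions into {\em segments}, labelled $X$ and $Y$ alternately. A segment next to a root outside $U$ has the label of that root's side. The {\em size} of a segment is its number of positions. We require:
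\begin{itemize}
\item[(P1)] the total number $\kappa$ of crossings is at most $\tau+\mu$;
\item[(P2)] unless the partition is tight, a segment of size one lies between a crossing and a root outside $U$;
\item[(P3)] an empty segment lies between a crossing and a root in $X$, and there are at most $p=(\tau-(q-|Y'|)^+-20t-\Gamma)^+$ of them.
\end{itemize}
Let $n_X,n_Y$ be the total sizes of the segments with each label, where $(\kappa-\tau)^+$ is added to the total of the active side. Then
\begin{equation}\label{total}
n_X+n_Y=|X'|+|Y'|+(\tau-\kappa)^+ .
\end{equation}

\begin{claim}\label{realize}
If some plan has $n_X\ge|X'|$ and $n_Y\ge|Y'|$, then there is a solution.
\end{claim}

\begin{proof}
Place ports where they are needed. Fill $(\kappa-\tau)^+$ crossings, none next to an empty segment, with heads of bridges. Each tail occupies the adjacent position in the segment of its side. If the position after a tail already holds a root or another tail, choose the new tail adjacent to that vertex.

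Ports and bridges use at most $20t+\Gamma$ vertices of $Y$. A root in $X$ has at most $q$ non-neighbors in $(U\setminus R')\cup Y'$, so it has at least $p$ unused neighbors there. Fill the crossings next to empty segments with distinct such neighbors. Fill the other crossings from $U\setminus R'$. By hypothesis, the rest of $U\setminus R'$ can be assigned to the sides so that each side has exactly as many unused vertices as free positions.

The free positions of a segment form a gap between two vertices that each have at least $\epsilon^2n/2$ typical neighbors in its side. So gaps of size between $2$ and $100$ can be filled greedily. For a gap of size one, (P2) leaves three cases: one of the two vertices is a port or a tail, and so is typical; they are a root outside $U$ and a crossing; or the partition is tight. In each case they have $\Omega(\epsilon^2n)$ common neighbors in the side.

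In each longer gap put typical vertices first and last. Insert the assigned vertices of $U$ one after another, each between two typical vertices, using at most half of any gap. Finally apply Lemma~\ref{part} to the unused part of each side.
\end{proof}

Start with a plan that has no empty segments, one crossing on each $XY$ edge, and no other crossings. Claim~\ref{budget} below shows that it satisfies (P1). If Claim~\ref{realize} does not apply, name the sides so that $n_Y<|Y'|$. We must then send paths into $Y$. An $XX$ edge needs two crossings for this, and an $XU$ edge needs one. Write $a=h_{XX}$, $b=h_{XU}$, and $\Lambda=\sum_{e\in E(H')}(\ell_e-3)\ge0.99n$.

\begin{claim}\label{budget}
We have $M_0\ge1+h_{XX}+h_{YY}$. Moreover, there is $\theta\in[\frac12,1]$ with $\theta\Lambda\ge q+\Gamma$ and
\begin{equation}\label{three}
\theta(2a+b)\le M_0,\qquad\theta a\le\lfloor M_0/2\rfloor,\qquad\theta(a+b)\le\lfloor(M_0+b)/2\rfloor .
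\end{equation}
\end{claim}

\begin{proof}
In setting (I), take $\theta=1$. Since $u+2\ge2k$, we can give each edge of $H$ a share of two. Deduct $\frac12$ for each end in $U$, and deduct one more if the edge is short or of type $XY$. The deductions cover $|R'\cap U|+h_{XY}$. Hence $M_0\ge h'+h_{XX}+h_{YY}\ge2a+b$, and the claim follows.

In setting (III), take $\theta=(\frac n2+2h)/(n-v-2h)$. Then $\theta\Lambda=\frac n2+2h\ge q+\Gamma$ and $2\theta-1\le7(v+h)/n$. Therefore
\[u+1\ge\rho+(2\theta-1)v_2\ge\sum_x\max\{1,\theta\deg x\}\ge|R\cap U|+h_{XY}+h_{YY}+\theta(2a+b).\]
So $M_0\ge1+h_{YY}+\theta(2a+b)$, and the claim follows.

In setting (II), take $\theta=j/k>\frac12$. Here $\Gamma=0$ and $\theta\Lambda=j(n-2k)/k-j\ge\lfloor \frac n2\rfloor-j=q$. It suffices to prove the inequalities with $M_1=2j-|R\cap U|-h_{XY}\le M_0$ in place of $M_0$. Give each edge a share of $2\theta>1$ and make the same deductions as in (I). This shows that $M_1>h_{XX}+h_{YY}$ and
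\[S:=M_1-\theta(2a+b)\ge(\theta-\tfrac12)b+\tfrac12h_{YU}.\]
As $H$ is a cycle, $b+h_{YU}$ is even. If it is zero, then either $R\subseteq U$ and $a=0$, or $R\cap U=\emptyset$ and $M_1$ is even. Both give (\ref{three}). Otherwise $S+\theta b\ge1$ and $S+(1-\theta)b\ge1$. These say that $2\theta a\le M_1-1$ and $2\theta(a+b)\le M_1+b-1$.
\end{proof}

Let $\Lambda_0$ be the sum of $\ell_e-3$ over the long edges not of type $XX$ or $XU$.

\begin{claim}\label{choice}
There is a set $E^*$ of $XX$ edges of length at least seven and $XU$ edges that needs at most $M$ crossings, and for which $\Lambda^*=\sum_{e\in E^*}(\ell_e-3)$ satisfies
\[\Lambda_0+\Lambda^*\ge q+\Gamma+31t,\qquad \Lambda^*\ge\tfrac12(\Lambda-\Lambda_0-3h).\]
\end{claim}

\begin{proof}
Let $s$ be the number of $XX$ edges of length at most six, and let $\theta'=\min\{1,\theta+\frac{s+t}{2h}\}$. By (\ref{three}), $\theta\ge\frac12$ and $M\ge M_0+8t$, the point $(\theta'(a-s),\theta'b)$ lies in the polygon
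\[0\le i\le a-s,\quad0\le i'\le b,\quad2i+i'\le M,\quad i\le\lfloor M/2\rfloor,\quad i+i'\le\lfloor(M+b)/2\rfloor .\]
Its corners are integral. Indeed, the only possible exceptions are $(\frac M2,0)$ and $(\frac{M-b}2,b)$, and the last two inequalities exclude these unless they are integral. So our point is the mean of a random integral point $(i,i')$ of the polygon. Choose $i$ eligible $XX$ edges and $i'$ edges of type $XU$ uniformly at random. Each eligible edge is chosen with probability $\theta'$. Hence some outcome has $\Lambda^*\ge\theta'(\Lambda-\Lambda_0-3s)$, which gives the second inequality.

If $\theta'=1$, then $\Lambda_0+\Lambda^*\ge0.98n$. Otherwise $\Lambda_0+\Lambda^*\ge\theta\Lambda+(s+t)\frac\Lambda{2h}-3s$. Either bound gives the first inequality.
\end{proof}

We now change the plan in small steps, treating one edge at a time. A step shifts a crossing by one position, creates a $Y$-segment, or removes an $X$-segment. Segments are created and removed at size one if the partition is tight, and at size two otherwise.

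In the first phase, shift the crossing of each $XY$ edge until its $X$-segment has size one. Then move each $UU$ edge labelled $X$ into $Y$, by creating a crossing at one end, shifting it to the other end, and removing it. This needs only $M\ge1$. If the partition is not tight, move $UU$ edges of length at most five in a single step. After this phase $n_Y\ge\Lambda_0$.

In the second phase, treat $E^*$ in order of decreasing length. Create a $Y$-segment on each edge, and enlarge it until each segment next to a root in $X$ is empty. Once $p$ empty segments have been made, stop such segments at size one instead, and skip the $XU$ edges of length four. Each end in $X$ that does not get an empty segment loses at most one against the value $\ell_e-3$. There are at most $\tau+\mu-p$ such ends. So at the end of this phase, by Claim~\ref{choice} and $|Y'|\le q+t$,
\[n_Y\ge\Lambda_0+\Lambda^*-(q-|Y'|)^+-30t-\Gamma\ge q+t-(q-|Y'|)^+\ge|Y'| .\]
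Stop at the first plan with $n_Y\ge|Y'|$. By (\ref{total}) and Claim~\ref{realize}, any plan with $n_Y=|Y'|$ gives a solution.

\medskip
\noindent{\em Sub-case 1: the partition is tight.} Every step increases $n_Y$ by one, except that removing a crossing increases it by two. After a removal $\kappa<\tau$, so (\ref{total}) gives $n_X\ge|X'|$ even if $n_Y=|Y'|+1$. Claim~\ref{realize} applies.

\medskip
\noindent{\em Sub-case 2: the partition is not tight.} Every step increases $n_Y$ by at most four, so $n_Y\le|Y'|+3$. If a $Y$-segment next to a crossing has size at least five, shift that crossing back until $n_Y=|Y'|$.

Suppose that there is no such segment. If the second phase has begun, then $\Lambda_0<|Y'|$. Claim~\ref{choice} then gives $\Lambda^*\ge n/5$, so the first edge of $E^*$ has length at least ten, and its treatment cannot be finished. In either phase, therefore, at most one edge not of type $XY$ has a crossing. Return this edge entirely to $X$. Now $n_Y$ differs from $|Y'|$ by at most six. Only $XY$ edges have crossings, and their $Y$-segments have size at most four.

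Both $n_X$ and $n_Y$ exceed $n/3$. So some edge $e_2$ of length at least $100$ has no crossing and is labelled $Y$, and some edge $e_1$ has an $X$-segment of size at least $100$. Give $e_2$ an $X$-segment of size $20$. If $e_1$ has no crossing, give it a $Y$-segment of size two next to one end, keeping all its segments of size at least two. This uses at most $2+h_{XX}+h_{YY}\le M_0+1\le M$ new crossings. Now $0\le|Y'|-n_Y\le28$, and shifting a crossing of $e_1$ into its long $X$-segment gives $n_Y=|Y'|$.

This completes the proofs of Theorems~\ref{A}(b), \ref{B} and \ref{C}.

\begin{thebibliography}{99}
\bibitem{alon} N. Alon, The strong chromatic number of a graph, Random Structures Algorithms 3 (1992), 1--7.
\bibitem{afhrrs} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski, B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels, J. Combin. Theory Ser. A 119 (2012), 1200--1215.
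\bibitem{cwy} Y. Cheng, Z. Wang, J. Yan, A Dirac-type theorem for arbitrary Hamiltonian $H$-linked digraphs, arXiv:2401.17475.
\bibitem{cms} V. E. Coll, C. Magnant, P. Salehi Nowbandegani, Degree sum and graph linkage with prescribed path lengths, Discrete Appl. Math. 257 (2019), 85--94.
\bibitem{fg} R. J. Faudree, R. J. Gould, Precise location of vertices on Hamiltonian cycles, Discrete Math. 313 (2013), 2772--2777.
\bibitem{fgjm} R. J. Faudree, R. J. Gould, M. S. Jacobson, C. Magnant, Distributing vertices on Hamiltonian cycles, J. Graph Theory 69 (2012), 28--45.
\bibitem{survey} R. J. Gould, Recent advances on the Hamiltonian problem: Survey III, Graphs Combin. 30 (2014), 1--46.
\bibitem{gms} R. J. Gould, C. Magnant, P. Salehi Nowbandegani, Placing specified vertices at precise locations on a Hamiltonian cycle, Graphs Combin. 33 (2017), 369--385.
\bibitem{hls} W. He, H. Li, Q. Sun, Locating any two vertices on Hamiltonian cycles, arXiv:1708.00231.
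\bibitem{hls2} W. He, H. Li, Q. Sun, Distributing pairs of vertices on Hamiltonian cycles, Sci. China Math. 61 (2018).
\bibitem{kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, Random Structures Algorithms 8 (1996), 149--157.
\bibitem{ky} A. Kaneko, K. Yoshimoto, On a Hamiltonian cycle in which specified vertices are uniformly distributed, J. Combin. Theory Ser. B 81 (2001), 100--109.
\bibitem{kss} H. A. Kierstead, G. N. S\'ark\"ozy, S. M. Selkow, On $k$-ordered Hamiltonian graphs, J. Graph Theory 32 (1999), 17--25.
\bibitem{lm} A. Lo, K. Markstr\"om, $F$-factors in hypergraphs via absorption, Graphs Combin. 31 (2015), 679--712.
\bibitem{nw} C. St. J. A. Nash-Williams, Edge-disjoint Hamiltonian circuits in graphs with vertices of large valency, in: Studies in Pure Mathematics, Academic Press, 1971, 157--183.
\bibitem{rrs} V. R\"odl, A. Ruci\'nski, E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, Combin. Probab. Comput. 15 (2006), 229--251.
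\bibitem{ss} G. N. S\'ark\"ozy, S. M. Selkow, Distributing vertices along a Hamiltonian cycle in Dirac graphs, Discrete Math. 308 (2008), 5757--5770.
\bibitem{sauer} N. Sauer, J. Spencer, Edge disjoint placement of graphs, J. Combin. Theory Ser. B 25 (1978), 295--302.
\bibitem{wang} H. Wang, Disjoint cycles with prescribed lengths and independent edges in graphs, J. Korean Math. Soc. 51 (2014), 919--940.
\bibitem{wwy} Z. Wang, S. Wei, J. Yan, Spanning subdivisions in robustly expanding digraphs, arXiv:2604.27452.
\end{thebibliography}

\end{document}
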